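\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A Short Proof of the $1.1996^n$ Bound for\\ Maximum Independent Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Xiao and Nagamochi that a maximum independent set of an $n$-vertex graph can be computed in $1.1996^nn^{O(1)}$ time and polynomial space. Like the original proof, ours calls an earlier algorithm for graphs of maximum degree~5. Above that degree, we use one measure and one refinement of the usual branching on a vertex. The proof needs no branching on edges, no line graphs and no structural analysis of bounded-degree graphs, and its numerical part fits in small tables.

\medskip\noindent{\bf Key words.}\ \
Exact Algorithm, Maximum Independent Set, Polynomial Space, Branching Rule, Measure-and-conquer
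\end{abstract}

\section{Introduction}

The \emph{maximum independent set} problem (MIS) asks for a largest set of pairwise nonadjacent vertices in a graph. It has long served as a benchmark for exact exponential algorithms. In 2013, Xiao and Nagamochi~\cite{XN} brought the base of the running time below $1.2$, with an algorithm that takes $1.1996^nn^{O(1)}$ time and polynomial space. Their analysis is long, mainly because branching on a vertex performs poorly when its neighborhood contains many edges. This paper handles such neighborhoods in a simpler way.

\textbf{Related work.}
Tarjan and Trojanowski~\cite{TT} solved MIS in $2^{n/3}n^{O(1)}$ time. Robson~\cite{Robson} reached the base $1.2278$ in polynomial space and $1.2109$ in exponential space. The measure-and-conquer method of Fomin, Grandoni and Kratsch~\cite{FGK} gave $1.2210$ in polynomial space. Kneis, Langer and Rossmanith~\cite{KLR} improved this to $1.2132$ by using satellites, and Bourgeois \emph{et al.}~\cite{BEPR} to $1.2114$ by building on algorithms for low-degree graphs.

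The proof in~\cite{XN} starts from an algorithm for maximum degree~5~\cite{XN5} and builds three further algorithms, for degrees 6, 7 and 8, each with its own weights. It removes dense neighborhoods by branching on edges and by recognizing line graphs. It then shows, separately for each degree, that the remaining graph has a good vertex to branch on. The weights come from quasiconvex programs with more than a hundred recurrences in total. We know of no simpler proof in the literature. Gaspers~\cite{Gaspers} reports two recent preprints that claim to refute the Exponential Time Hypothesis. Such a result would supersede exponential time bounds for MIS; we have not examined those preprints and do not use them.

\textbf{Our contributions.}
We prove the $1.1996^nn^{O(1)}$ bound anew (Theorem~\ref{thm:main}). The only result that we assume is the degree-5 algorithm of~\cite{XN5}, which~\cite{XN} assumes as well. No lemma of~\cite{XN} is used. The proof rests on three ideas.
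\begin{enumerate}
\item If every maximum independent set contains $v$, then for each neighbor $u$ of $v$, every such set also contains a neighbor of $u$ outside $N[v]$. This is the \emph{packing constraint} of Akiba and Iwata~\cite{AI}, which extends the satellites of~\cite{KLR}. They use it to prune and reduce in a practical solver. We branch on it to get a worst-case bound. If many edges leave $N[v]$, the usual branching is good enough. Otherwise some $u$ has few neighbors outside $N[v]$, and we try each of them.
\item Among the vertices of maximum degree, we choose $v$ with the lightest closed neighborhood. A single number then controls the neighborhoods of $v$ and of all other vertices of maximum degree. By convexity, which~\cite{XN} also uses to discard recurrences, three evaluations per degree suffice.
\item A connected regular graph has no proper subgraph that is regular of the same degree. This is an old device for avoiding regular instances (see, e.g.,~\cite{NR}). We make it compatible with folding by adding a small multiple of the degeneracy to the measure.
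\end{enumerate}

\section{Preliminaries}

\subsection{Notation}
Graphs are simple and undirected. We write $|G|$ for the number of vertices of $G$, $n_i$ for the number of those of degree $i$, and $\alpha(G)$ for the size of a maximum independent set. For a vertex $v$, let $\delta(v)$ be its degree, $N(v)$ its set of neighbors, $N[v]=N(v)\cup\{v\}$, and $N_2(v)$ the set of vertices at distance exactly 2 from $v$. For $u\in N(v)$, the vertices of $O_v(u)=N(u)-N[v]$ are the \emph{outer-neighbors} of $u$ at $v$.

The \emph{degeneracy} $g(G)$ is the largest minimum degree of a nonempty subgraph of $G$, and is $0$ for the empty graph. Deleting a vertex never raises it, and lowers it by at most 1. Throughout, $\tau=1.1996$.

\subsection{Reduction rules}
We use three rules. The first two are standard, and the third is an exchange of the same kind as the diamond rule of practical solvers (see~\cite{HSS}). We always apply the first rule that is applicable.
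\begin{description}
\item[(R1)] If $N(x)$ is a clique and $\delta(x)\le2$, delete $N[x]$.
\item[(R2)] If $x$ has degree 2 and its neighbors are nonadjacent, \emph{fold} $x$, that is, contract $N[x]$ to one vertex, discarding loops and parallel edges.
\item[(R3)] If $v$ and $z$ are distinct nonadjacent vertices with $N(z)\subseteq N(v)$, and $u\in N(z)$ satisfies $|N(v)-N[u]|\le1$, delete $u$.
\end{description}

\begin{lemma}\label{lem:reduce}
Rules {\rm(R1)} and {\rm(R2)} lower $\alpha$ by exactly $1$, and {\rm(R3)} preserves it.
\end{lemma}
\begin{proof}
If a maximum independent set has exactly one vertex in $N[x]$, that vertex can be replaced by $x$. So in (R1) some maximum independent set contains $x$. In (R2) some maximum independent set contains either $x$ or both neighbors of $x$. These two cases correspond to omitting and taking the contracted vertex.

In (R3), let $I$ be a maximum independent set with $u\in I$. Then $z\notin I$ and $|I\cap N[v]|\le2$. Hence $(I-N[v])\cup\{v,z\}$ is a maximum independent set without $u$.\qed
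\end{proof}

A graph is \emph{reduced} if it is connected and none of the rules applies. In particular, all its degrees are at least 3.

\subsection{Graphs of maximum degree 5}

\begin{theorem}[Xiao and Nagamochi~\cite{XN5}]\label{thm:five}
In an $n$-vertex graph of maximum degree at most $5$, a maximum independent set can be computed in polynomial space and in time $1.1737^{\,0.51n_3+0.8243n_4+n_5}\,n^{O(1)}$.
\end{theorem}

We have rounded the constants up. The values of this measure-and-conquer bound recorded in~\cite[Section~7.5 of the arXiv version]{XN} are $1.17366$, $0.50907$ and $0.82427$.

\section{Branching on Outer-Neighbors}

\emph{Branching on a vertex} $v$ produces the two instances $G-v$ and $G-N[v]$. The next lemma replaces the second of them by several smaller ones.

\begin{lemma}\label{lem:branch}
For every vertex $v$ and every $u\in N(v)$,
\[
\alpha(G)=\max\Big(\{\alpha(G-v)\}\cup\{\,2+\alpha(G-N[v]-N[z]) : z\in O_v(u)\,\}\Big).
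\]
\end{lemma}
\begin{proof}
Each number on the right is the size of an independent set of $G$. Suppose that $\alpha(G)>\alpha(G-v)$, and let $I$ be a maximum independent set, so that $v\in I$. If $I$ missed $O_v(u)$, then replacing $v$ by $u$ would give a maximum independent set without $v$. Hence $I$ contains $v$ and some $z\in O_v(u)$.\qed
\end{proof}

We call this \emph{branching on the outer-neighbors} of $u$ at $v$. For $|O_v(u)|=0$ it is the domination rule, and for $|O_v(u)|=1$ it is branching with a satellite.

\section{The Algorithm}

\subsection{The measure}
A vertex of degree $i$ has weight $w_i$, where $w_0=w_1=0$, $w_2=0.04$, and the other weights are given in Table~\ref{tab:w}. Put $\Delta_i=w_i-w_{i-1}$. We write $w(x)=w_{\delta(x)}$ and $w(X)=\sum_{x\in X}w(x)$, with degrees taken in $G$. The \emph{measure} is
\[
\mu(G)=w(V(G))+0.08\min\{g(G),8\}.
\]
Thus $0\le\mu(G)\le|G|+1$, and deleting a set $X$ of vertices lowers $\mu$ by at least $w(X)$ plus the weight lost by the remaining vertices.

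\begin{table}[ht]
\centering
\caption{The weights. The last two rows are non-increasing.}\label{tab:w}
\setlength{\tabcolsep}{5pt}
\begin{tabular}{|c|ccccccc|}\hline
$i$ & 3 & 4 & 5 & 6 & 7 & 8 & $\ge9$\\ \hline
$w_i$ & 0.469 & 0.726 & 0.8801 & 0.9565 & 0.9898 & 1 & 1\\
$\Delta_i$ & 0.429 & 0.257 & 0.1541 & 0.0764 & 0.0333 & 0.0102 & 0\\
$3\Delta_i+2w_i$ & 2.225 & 2.223 & 2.2225 & 2.1422 & 2.0795 & 2.0306 & 2\\ \hline
\end{tabular}
\end{table}

We have $1.1737<\tau^{0.8801}$, $0.51\cdot0.8801<w_3$ and $0.8243\cdot0.8801<w_4$. So Theorem~\ref{thm:five} solves a graph $H$ of maximum degree at most 5 in $\tau^{\mu(H)}|H|^{O(1)}$ time.

\subsection{Choosing the branching}\label{sec:choice}
Let $G$ be a reduced graph of maximum degree $d\ge6$. Fix a vertex $v$ of degree $d$ that minimizes $w(N[v])$. For $d\in\{6,7,8\}$ we use the thresholds
\[
\theta_6=3\Delta_6=0.2292,\qquad \theta_7=0.12,\qquad \theta_8=0.0477,
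\]
each of which exceeds $2\Delta_d$, and we define
\[
D=\max\{\Delta_d,\ (d+1)w_d-w(N[v])\},\qquad R=\max\{2d\Delta_d,\ d\theta_d-D\}.
\]
By the choice of $v$,
\begin{equation}\label{eq:nbhd}
w(N[x])\ge(d+1)w_d-D\qquad\text{for every vertex $x$ of degree $d$.}
\end{equation}
The number $R$ is the decrease in the measure that we will need from outside $N[v]$.

When $N[v]$ is deleted, a vertex $z\in N_2(v)$ loses $\ell_z=|N(z)\cap N(v)|$ neighbors. We divide its loss of weight equally among them. The \emph{share} of $z$ and the \emph{value} of $u\in N(v)$ are
\[
s(z)=\frac{w_{\delta(z)}-w_{\delta(z)-\ell_z}}{\ell_z},\qquad
\mathrm{val}(u)=\sum_{z\in O_v(u)}s(z).
\]
A neighbor $u$ of $v$ is \emph{poor} if
\begin{enumerate}
\item[(a)] $\mathrm{val}(u)<2\Delta_d$, or
\item[(b)] $R=d\theta_d-D$ and $\mathrm{val}(u)<\theta_d-(w_d-w(u))$.
\end{enumerate}
In both cases $\mathrm{val}(u)<\theta_d$. Figure~\ref{fig:alg} gives the algorithm.

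\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.93\textwidth}\small
\textbf{Input}: A graph $G$.\qquad \textbf{Output}: $\alpha(G)$.

\smallskip
Execute the first step that applies, solving the resulting graphs recursively.
\begin{enumerate}
\item If all degrees are at most 5, solve $G$ directly by Theorem~\ref{thm:five}.
\item If one of (R1)--(R3) applies, apply it.
\item If $G$ is disconnected, solve its components and add the results.
\item Let $d$ and $v$ be as in Section~\ref{sec:choice}. If $d\ge9$, or if $v$ has no poor neighbor, branch on $v$.
\item Take a poor neighbor $u$ of $v$ and branch on the outer-neighbors of $u$ at $v$.
\end{enumerate}
\end{minipage}}
\caption{Algorithm ${\tt mis}(G)$}\label{fig:alg}
\end{figure}

\begin{lemma}\label{lem:main}
Every graph produced from $G$ in Step~2 or~3 has measure at most $\mu(G)$. The graphs $G_1,\dots,G_t$ produced in Step~4 or~5 satisfy $\sum_i\tau^{\mu(G_i)}\le\tau^{\mu(G)}$.
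\end{lemma}

We prove Lemma~\ref{lem:main} in Section~\ref{sec:analysis}. It yields the main theorem.

\begin{theorem}\label{thm:main}
There is an algorithm that computes a maximum independent set of any $n$-vertex graph in $1.1996^nn^{O(1)}$ time and polynomial space.
\end{theorem}
\begin{proof}
The algorithm is correct by Lemmas~\ref{lem:reduce} and~\ref{lem:branch}. Their proofs also show how to recover a maximum independent set from those of the subinstances. Every subinstance has fewer vertices than its parent, so the recursion has depth at most $n$ and uses polynomial space. Each of Steps~2--5 takes polynomial time apart from its recursive calls.

Let $T(G)$ be the sum of $\tau^{\mu(H)}$ over the graphs $H$ that reach Step~1 during ${\tt mis}(G)$. Lemma~\ref{lem:main} and induction give $T(G)\le\max\{1,|G|\}\,\tau^{\mu(G)}$; in Step~3 we use that the sizes of the components add up to $|G|$. The search tree has at most $T(G)$ leaves, and the total time spent at them is $T(G)n^{O(1)}$. Since $\mu(G)\le n+1$, the theorem follows.\qed
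\end{proof}

\section{Analysis of ${\tt mis}(G)$}\label{sec:analysis}

\subsection{Reductions in Steps 2 and 3}
Every operation in these steps other than folding passes to an induced subgraph, and so does not raise $\mu$. Suppose that we fold a vertex $x$ whose neighbors have degrees $i\le j$. Then $i\ge2$, because (R1) does not apply. The new vertex has degree at most $i+j-2$, and no other degree grows. Hence the total weight falls by at least
\[
w_2+w_i+w_j-w_{i+j-2}.
\]
This equals $0.08$ if $i=2$. It exceeds $2w_3-w_4>0.08$ if $i=j=3$, and it exceeds $w_3+w_4-1>0.08$ in the remaining cases. Deleting the new vertex leaves a subgraph of $G$, so the degeneracy rises by at most 1. Thus $\mu$ does not increase.

\subsection{Maximum degree at least 9}
Choose nine neighbors of $v$ and write their total weight as $9-t$, where $0\le t\le9(1-w_3)<5$. Deleting $N[v]$ lowers $\mu$ by at least $10-t$. By the last row of Table~\ref{tab:w}, $\Delta_i\ge\frac23(1-w_i)$ for all $i\ge3$, so deleting $v$ lowers $\mu$ by at least $1+\frac23t$. The function
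\[
\tau^{-(1+2t/3)}+\tau^{-(10-t)}
\]
is convex in $t$. It is less than $0.996$ at $t=0$ and less than $0.858$ at $t=5$. This proves Lemma~\ref{lem:main} for $d\ge9$.

\subsection{Maximum degree 6, 7 or 8}
We will show that branching on $v$, when it is used, lowers the measure by at least
\[
a=w_d+(d-1)\Delta_d+\Delta_{d-1}+\tfrac23(D-\Delta_d)
\qquad\text{and}\qquad
b=(d+1)w_d-D+R
\]
in its two branches.

\begin{lemma}\label{lem:out}
We have $\mu(G)-\mu(G-v)\ge a$ and $\tau^{-a}+\tau^{-b}\le1$.
\end{lemma}
\begin{proof}
Deleting $v$ lowers the total weight by $w_d+\sum_{u\in N(v)}\Delta_{\delta(u)}$.

Suppose that $G$ is regular, so that $D=\Delta_d$. Since $G$ is connected, $g(G-v)<d=g(G)$. Hence $\mu$ falls by at least $w_d+d\Delta_d+0.08$. This is at least $a$, because $\Delta_{d-1}-\Delta_d<0.08$.

Suppose that $G$ is not regular. By connectivity, some vertex of degree $d$ has a neighbor of smaller degree. By its choice, $v$ then has such a neighbor too, and $w(N(v))=dw_d-D$. As $3\Delta_i+2w_i$ is non-increasing for $i\ge3$,
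\[
\sum_{u\in N(v)}\big(3\Delta_{\delta(u)}+2w(u)\big)\ \ge\ (d-1)(3\Delta_d+2w_d)+3\Delta_{d-1}+2(w_d-\Delta_d).
\]
Substituting $w(N(v))=dw_d-D$ gives $w_d+\sum_u\Delta_{\delta(u)}\ge a$.

For the second claim, note that $\Delta_d\le D\le d(w_d-w_3)<d-3$. Both $a$ and $b$ are affine functions of $D$ on each side of the point $D=d(\theta_d-2\Delta_d)$, so $\tau^{-a}+\tau^{-b}$ is convex on each side. It therefore suffices to check this point and the endpoints $\Delta_d$ and $d-3$. Table~\ref{tab:check} does so.\qed
\end{proof}

\begin{table}[ht]
\centering
\caption{The evaluations for Lemma~\ref{lem:out}. The values of $a$ are rounded down, and those in the last column are rounded up.}\label{tab:check}
\setlength{\tabcolsep}{8pt}
\begin{tabular}{|c|l|c|c|c|}\hline
$d$ & \multicolumn{1}{c|}{$D$} & $a$ & $b$ & $\tau^{-a}+\tau^{-b}$\\ \hline
6 & 0.0764 & 1.4926 & 7.9179 & 0.9989\\
  & 0.4584 & 1.7472 & 7.1539 & 0.9997\\
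  & 3      & 3.4416 & 4.6123 & 0.9666\\ \hline
7 & 0.0333 & 1.2660 & 8.6918 & 0.9999\\
  & 0.3738 & 1.4930 & 8.0108 & 0.9949\\
  & 4      & 3.9104 & 4.3846 & 0.9411\\ \hline
8 & 0.0102 & 1.1047 & 9.3612 & 0.9999\\
  & 0.2184 & 1.2435 & 8.9448 & 0.9939\\
  & 5      & 4.4312 & 4.1632 & 0.9153\\ \hline
\end{tabular}
\end{table}

\noindent\textbf{Step 4.}
Here $v$ has no poor neighbor. If $R=2d\Delta_d$, we sum the negation of (a) over $N(v)$. If $R=d\theta_d-D$, we sum the negation of the inequality in (b) and use $\sum_{u\in N(v)}(w_d-w(u))\le D$. Either way, $\sum_{u\in N(v)}\mathrm{val}(u)\ge R$. This sum is exactly the weight lost by $N_2(v)$ when $N[v]$ is deleted. With~\eqref{eq:nbhd} we get $\mu(G)-\mu(G-N[v])\ge b$. Lemma~\ref{lem:out} now gives the inequality of Lemma~\ref{lem:main}.

\medskip
\noindent\textbf{Step 5.}
For $z\in N_2(v)$, let $P(z)=w(N[z]-N[v])$, and call $c(z)=\tau^{R-P(z)}$ the \emph{cost} of $z$. The following lemma is proved in Section~\ref{sec:poor}.

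\begin{lemma}\label{lem:poor}
If $u$ is a poor neighbor of $v$, then $\sum_{z\in O_v(u)}c(z)\le1$.
\end{lemma}

By~\eqref{eq:nbhd}, deleting $N[v]\cup N[z]$ lowers $\mu$ by at least $w(N[v])+P(z)\ge b-R+P(z)$. Hence the graphs $G_i$ produced in Step~5 satisfy
\[
\sum_i\tau^{\mu(G_i)-\mu(G)}\ \le\ \tau^{-a}+\tau^{-b}\sum_{z\in O_v(u)}c(z)\ \le\ 1 .
\]
This completes the proof of Lemma~\ref{lem:main}.

\section{Proof of Lemma~\ref{lem:poor}}\label{sec:poor}

For $z\in O_v(u)$, write $k=\delta(z)$ and $j=k-\ell_z$. Thus $3\le k\le d$, and $z$ has exactly $j$ neighbors outside $N[v]$. All degrees are at least 3, so
\begin{equation}\label{eq:crude}
P(z)\ge w_k+jw_3 .
\end{equation}
If $j\ge2$, then $s(z)$ is the mean of $\Delta_{j+1},\dots,\Delta_k$. If $j\le1$, then
\begin{equation}\label{eq:small}
s(z)=\frac{w_k}{k-j}\ \ge\ \frac{w_k}{k}\ \ge\
\begin{cases}0.156&\text{for } d=6,\\ 0.125&\text{for } d=7,8.\end{cases}
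\end{equation}
In particular, every share is at least $\Delta_d$. The lemma is trivial if $O_v(u)=\emptyset$, which leaves two cases.

\subsection{One outer-neighbor}
Let $O_v(u)=\{z\}$, so that $s(z)=\mathrm{val}(u)<\theta_d$. Since $D\ge\Delta_d$, we have $R<1.3$ for each $d$. If $j\ge2$, or if $j=1$ and $k\ge5$, then~\eqref{eq:crude} gives $P(z)>1.3$, and hence $c(z)<1$. We show that nothing else occurs.

If $j=1$ and $k\le4$, then $s(z)=w_k/(k-1)>0.23>\theta_d$, a contradiction.

If $j=0$, then $N(z)\subseteq N(v)$. As $s(z)<\theta_d$, inequality~\eqref{eq:small} forces $d=6$ and $s(z)>2\Delta_6$. So $u$ satisfies (b), and $w_6-w(u)<\theta_6-2\Delta_6=\Delta_6$. This means that $\delta(u)=6=\delta(v)$. Consequently $|N[v]-N[u]|=|N[u]-N[v]|=1$, and (R3) applies to $v$, $z$ and $u$. This is impossible in a reduced graph.

\subsection{Two or more outer-neighbors}
Now $\mathrm{val}(u)\ge2\Delta_d$, so (b) holds and $R=d\theta_d-D$. Moreover, every $z\in O_v(u)$ has
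\[
s(z)<\theta_d-\Delta_d=0.1528,\ 0.0867,\ 0.0375\qquad\text{for } d=6,7,8,\text{ respectively.}
\]
By~\eqref{eq:small}, this rules out $j\le1$. It also rules out $2\le j\le d-3$. Indeed, the $\Delta_i$ are non-increasing for $i\ge3$, so in that range $s(z)\ge(w_d-w_{d-3})/3$, which exceeds $0.162$, $0.087$ and $0.039$, respectively. Hence $j\ge d-2$, and $z$ has one of three types:
\[
\mathsf A:\ (k,\ell_z)=(d,1),\qquad
\mathsf B:\ (k,\ell_z)=(d,2),\qquad
\mathsf C:\ (k,\ell_z)=(d-1,1).
\]
Their shares are $\Delta_d$, $(\Delta_d+\Delta_{d-1})/2$ and $\Delta_{d-1}$.

For types $\mathsf A$ and $\mathsf B$, inequality~\eqref{eq:nbhd} applies to $z$. Since $N[z]$ meets $N[v]$ in $\ell_z$ vertices, $P(z)\ge(d+1-\ell_z)w_d-D$. The term $D$ cancels in $R-P(z)$, and we get
\[
c(z)\le\tau^{\,d\theta_d-(d+1-\ell_z)w_d}.
\]
For type $\mathsf C$, inequality~\eqref{eq:crude} gives
\[
c(z)\le\tau^{\,d\theta_d-w_{d-1}-(d-2)w_3}.
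\]
Table~\ref{tab:types} lists the shares and these bounds. Its last column lists all maximal multisets of types that have at least two members and total share less than $\theta_d$. For each of them, the cost bounds add up to at most 1. This proves Lemma~\ref{lem:poor}.\qed

\begin{table}[ht]
\centering
\caption{Shares and upper bounds on costs. Type $\mathsf C$ does not occur for $d=6$.}\label{tab:types}
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{|c|c|ccc|ccc|l|}\hline
 & & \multicolumn{3}{c|}{share} & \multicolumn{3}{c|}{cost} & \\
$d$ & $\theta_d$ & $\mathsf A$ & $\mathsf B$ & $\mathsf C$ & $\mathsf A$ & $\mathsf B$ & $\mathsf C$ & maximal multisets\\ \hline
6 & 0.2292 & 0.0764 & 0.11525 & 0.1541 & 0.46 & 0.54 & -- & $\mathsf{AA}$, $\mathsf{AB}$\\
7 & 0.12   & 0.0333 & 0.05485 & 0.0764 & $1/3$ & 0.4 & $2/3$ & $\mathsf{AAA}$, $\mathsf{AB}$, $\mathsf{BB}$, $\mathsf{AC}$\\
8 & 0.0477 & 0.0102 & 0.02175 & 0.0333 & $1/4$ & 0.3 & 0.54 & $\mathsf{AAAA}$, $\mathsf{AAB}$, $\mathsf{BB}$, $\mathsf{AC}$\\ \hline
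\end{tabular}
\end{table}

\section{Concluding Remarks}

The analysis in~\cite{XN} has to find a vertex with many edges leaving its neighborhood. Lemma~\ref{lem:branch} makes that search unnecessary. When too little weight is lost outside $N[v]$, some neighbor of $v$ has at most four outer-neighbors, and trying all of them is paid for by the additional vertices that are deleted. The edges inside $N(v)$ are never classified.

Theorem~\ref{thm:main} is the main theorem of~\cite{XN} as stated there, where the base is rounded up from $1.19951$. That paper also obtains the bases $1.1893$ and $1.1970$ for graphs of maximum degree 6 and 7. For these two classes our single set of weights gives $\tau^{w_6}<1.1902$ and $\tau^{w_7}<1.1974$, so we do not recover those sharper constants.

A fully self-contained proof would also have to replace Theorem~\ref{thm:five}. It would be interesting to know whether branching on outer-neighbors can shorten the analysis for degrees 4 and 5 as well.

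\end{document}
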